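# ε-constants and hermitian Galois structure under wild ramification

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $N/K$ be a Galois extension of number fields with group $G$. This article asks whether the $\mathbf Z[G]$-module $\mathcal O_N$, together with its trace form and its Arakelov metrics, determines the symplectic ε-constants of $N/K$ when wild ramification is allowed. We ask the same of the differentials of an arithmetic variety with a $G$-action.

Under tame ramification the answer is yes. For the trace form this is Fröhlich's hermitian conjecture, proved by Cassou-Noguès and Taylor [CNT]. Chinburg, Pappas and Taylor [CPT] replaced the trace form by metrics on equivariant determinants. They then extended the result to tame actions on regular arithmetic varieties of any dimension, under hypotheses on the special fibres.

In both proofs tameness supplies the projective modules needed to form an Euler characteristic. Trace forms and metrised complexes exist without it, so one might hope that a finer invariant of the same objects would cover the wild case. We show that no such invariant exists.

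Write $H_{4n}$ for the generalised quaternion group of order $4n$, and $W(N/K,\chi)$ for the Artin root number. The faithful irreducible characters of $H_{4n}$ are symplectic. Our main result is Theorem 5.1:

**Theorem.** *Let $n\geq2$, let $G=H_{4n}$, and let $p$ be any prime divisor of $n$. There are a number field $K$ and Galois extensions $N/K$ and $N'/K$ with group $G$, tame outside one prime above $p$, such that:*

*(a) there is an $\mathcal O_K[G]$-isomorphism $\mathcal O_N\to\mathcal O_{N'}$ which preserves both the trace forms and the metrics on all equivariant determinants;*

*(b) the two extensions have the same inertia groups and higher ramification groups at every prime;*

*(c) $W(N'/K,\chi)=-W(N/K,\chi)$ for every faithful irreducible character $\chi$ of $G$.*

The isometry in (a) is global and integral, so the theorem does not depend on a choice of classgroup. By (c), exactly one of the two Artin L-functions of $\chi$ vanishes to odd order at $s=\frac12$. In Theorem 6.1 we deduce the corresponding statement in higher dimensions:

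**Theorem.** *For $G$ as above and every even $d\geq0$, there are two regular arithmetic varieties of relative dimension $d$, with generically free $G$-actions, having the following properties. The cohomology complexes of the exterior powers of their differentials are isomorphic, compatibly with equivariant Quillen metrics. Their ε-constants have opposite signs at every faithful irreducible character.*

At odd primes these quaternion groups account for the whole obstruction (see Theorem 7.1):

**Theorem.** *Let $L/F$ be a Galois extension of $p$-adic fields, with $p$ odd. If the inertia group has no subquotient $H_{4p}$, then the symplectic root numbers depend only on $F$ and on the Galois group with its ramification filtration. Otherwise this fails for some Galois subextension.*

These results close off one route to a wild theory, but they fall short of providing such a theory. We obtain no replacement for the formula of [CPT], and no dyadic version of the last theorem. Also, the metrics in (a) are those on determinant lines, from which the Euler characteristic of [CPT] is formed. We do not claim that $\mathcal O_N$ and $\mathcal O_{N'}$ are isometric as Euclidean lattices.

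Changing quaternion root numbers by a quadratic twist is an idea of Fröhlich [F1], [F2], and the parity of conductors of real characters was studied by Serre [Se]. What has to be shown here is that the twist can be made without changing the hermitian lattice. We twist by the square root of a unit $u$. This preserves the module and multiplies part of the trace form by $u$. We then remove that factor by an automorphism of the lattice, constructed first at each prime and then globally.

The existing conjectures for wild extensions, due to Chinburg [C], Bley and Burns [BB], and Breuning [Br], use local multiplicative groups as well as additive lattices; see [BC] for the weakly ramified case. Our theorem shows that some such extra input is unavoidable.

Section 2 fixes notation and treats the group algebra of $H_{4n}$. Section 3 describes the twist. The local automorphisms are constructed in Section 4, and the main theorem is proved in Section 5. Section 6 concerns differentials, and Section 7 locates the obstruction at odd primes.

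## 2. Preliminary results

### 2.A. Metrised complexes

Following [CPT, Definition 2.4], a *metrised $\mathbf Z[G]$-complex* is a bounded complex of finitely generated $\mathbf Z[G]$-modules, not necessarily projective, with a metric on the determinant of each isotypic part of its complex cohomology. We call an isomorphism in the derived category *metric* if it preserves all these metrics.

We regard $\mathcal O_N$ as a complex in degree zero. Its metrics come from the standard hermitian form on
$$\mathbf C\otimes_{\mathbf Q}N=\prod_{N\hookrightarrow\mathbf C}\mathbf C .$$
This space is the orthogonal sum of the spaces $N_\sigma=\mathbf C\otimes_{K,\sigma}N$, for $\sigma:K\hookrightarrow\mathbf C$. Each $N_\sigma$ is a copy of the regular representation of $G$.

### 2.B. Root numbers

Let $F$ be a $p$-adic field with uniformiser $\pi$ and a non-trivial additive character $\psi$. On an extension of $F$ we use $\psi\circ\mathrm{Tr}$. We write $W(\chi)$ for the local root number of a Galois character $\chi$, and $a(\chi)$ for the exponent of its Artin conductor. If $\det\chi=1$, then $W(\chi)$ does not depend on $\psi$.

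We use the following standard formulae (see [D1], [Ta]). If $\eta$ is an unramified character with $\eta^2=1$, and either $\chi(1)$ is even or $\psi$ has level zero, then
$$W(\chi\eta)=\eta(\pi)^{a(\chi)}W(\chi).\tag{1}$$
If $\theta$ has degree one, and $\varphi$ is a character of degree two over an extension of $F$, then
$$W(\theta+\bar\theta)=\theta(-1),\qquad W(\mathrm{Ind}\,\varphi)=W(\varphi)\cdot\det(\mathrm{Ind}\,1)(-1).\tag{2}$$
When $\psi$ has level zero, induction from an unramified extension does not change $W$.

We also need Theorem 3 of Fröhlich and Queyrut [FQ]. Let $F'=F(\delta)$ be quadratic over $F$, with $\delta^2\in F$. If $\theta$ is a character of $F'^\times$ which is trivial on $F^\times$, then
$$W(\theta)=\theta(\delta).\tag{3}$$

### 2.C. Quaternion groups

Until the end of Section 6 we put
$$G=H_{4n}=\langle a,b\mid a^{2n}=1,\ b^2=a^n,\ bab^{-1}=a^{-1}\rangle ,\qquad z=b^2,\qquad e_\pm=\tfrac12(1\pm z).$$
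We fix a prime $p\mid n$ and set $D=\langle a^{n/p},b\rangle\cong H_{4p}$.

Let $k$ be a field of characteristic zero containing a chosen $i=\sqrt{-1}$. Over $\bar k$, the irreducible representations of $G$ on which $z$ acts as $-1$ are of two kinds. There are representations of dimension two, all of determinant $1$, which we call *quaternionic*. When $n$ is odd there are also two linear characters $\omega$ and $\omega^{-1}$, where $\omega(a)=-1$ and $\omega(b)=i$.

Let $B$ be the factor of $k[G]$ belonging to the quaternionic representations. In each of them $b$ has eigenvalues $\pm i\in k$. Hence $B$ is a product of algebras $M_2(k_j)$, for finite extensions $k_j$ of $k$. We view $SL_1(B)=\prod_j SL_2(k_j)$ as a subgroup of $k[G]^\times$, with all other components equal to $1$. We write $x\mapsto\bar x$ for the $k$-linear involution of $k[G]$ which inverts the elements of $G$.

**Definition 2.1** For $u\in k^\times$, let $Z_u(G,k)$ be the set of $w\in k[G]$ such that:

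1. $e_+w=e_+$;
2. $w$ has determinant $u$ in every quaternionic representation;
3. if $n$ is odd, then $\omega(w)=u$ and $\omega^{-1}(w)=1$.

**Lemma 2.2** *Write $u=1+4c$, and put*
$$w_0=1+c(1-z)(1-ib),\qquad \mu=e_++ue_- .$$

*(a) $Z_u(G,k)=w_0\,SL_1(B)$, and this set is stable under conjugation by $k[G]^\times$.*

*(b) $Z_u(D,k)\subset Z_u(G,k)$.*

*(c) If $w\in Z_u(G,k)$ and $\lambda=\bar\lambda\in k[G]$, then $w\lambda\bar w=\mu\lambda$.*

PROOF. Where $z=-1$, the element $w_0$ acts as $u$ on the $i$-eigenspace of $b$ and as $1$ on the $(-i)$-eigenspace. Thus $w_0\in Z_u(G,k)$, and (a) follows from the definition.

A quaternionic representation of $G$ restricts on $D$ either to a quaternionic representation or to $\omega\oplus\omega^{-1}$. When $n$ is odd, the character $\omega$ of $G$ restricts to that of $D$. This gives (b).

We check (c) in each irreducible representation. It is clear where $z=1$. In a quaternionic representation every group element has determinant $1$, so $x\mapsto\bar x$ is the adjugate. Therefore $\lambda$ is scalar and $w\bar w=\det w=u$. Finally $\omega^{\pm1}(w\bar w)=\omega(w)\,\omega^{-1}(w)=u$. $\Box$

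**Definition 2.3** Let $M$ be a free $k[G]$-module with basis $\alpha$. A *$u$-similitude* of $M$ is an automorphism $x\alpha\mapsto xw\alpha$ with $w\in Z_u(G,k)$.

Changing $\alpha$ conjugates $w$, so the notion does not depend on $\alpha$. The determinant of a $u$-similitude over $k$ is a power of $u$.

**Lemma 2.4** *Let $T$ be a $G$-invariant symmetric $k$-bilinear form on $M$, and let $s$ be a $u$-similitude. Then $T(sx,sy)=T(x,\mu y)$ for all $x,y\in M$.*

PROOF. Put $\lambda=\sum_gT(\alpha,g\alpha)g$. Then $\bar\lambda=\lambda$, and $T(x\alpha,y\alpha)$ is the coefficient of $1$ in $x\lambda\bar y$ for $x,y\in k[G]$. Now apply Lemma 2.2(c). $\Box$

## 3. Twisting by units

Let $K$ be a number field containing $i$. Let $u=1+4c$ be a unit of $\mathcal O_K$, with $c\in\mathcal O_K$, and suppose that $u$ is not a square. Put $E=K(\sqrt u)$ and $\mathrm{Gal}(E/K)=\langle\tau\rangle$, and let $\eta$ be the quadratic character of $E/K$. The ring $\mathcal O_K[(1+\sqrt u)/2]$ has discriminant $u$. It therefore equals $\mathcal O_E$ and is étale over $\mathcal O_K$.

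Let $N/K$ be the Galois extension defined by a surjection $\rho:\Omega_K\to G$, where $\Omega_K=\mathrm{Gal}(\bar K/K)$. Define
$$N'=(N\otimes_KE)^{z\otimes\tau},\qquad r=e_++\sqrt u\,e_-=\frac{1+\sqrt u}{2}+\frac{1-\sqrt u}{2}\,z\ \in\ \mathcal O_E[G].$$

**Proposition 3.1** *(a) $N'$ is a field, Galois over $K$ with group $G$. It has the same inertia and higher ramification groups as $N/K$.*

*(b) Multiplication by $r$ is an $\mathcal O_K[G]$-isomorphism $\mathcal O_N\to\mathcal O_{N'}$, and*
$$\mathrm{Tr}_{N'/K}(rx\cdot ry)=\mathrm{Tr}_{N/K}(x\cdot\mu y).$$

*(c) This isomorphism is metric.*

*(d) If $\chi$ is quaternionic, with Artin conductor $\mathfrak f(\chi)$, then*
$$W(N'/K,\chi)=\eta(\mathfrak f(\chi))\,W(N/K,\chi).$$

PROOF. The Galois algebra $N'$ corresponds to $\rho'=\rho\eta$, where $\eta$ is given values in $\langle z\rangle$. The image of $\rho'$ maps onto $G/\langle z\rangle$. It contains $b$ or $bz$, and hence their square $z$, so $\rho'$ is surjective. Since $\eta$ is unramified, $\rho$ and $\rho'$ agree on every inertia group. This proves (a).

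The element $r$ is central, and $\tau(r)=zr$. It is a unit, because $r^2=\mu$ has inverse $1-2cu^{-1}(1-z)$. For $x\in\mathcal O_N\otimes_{\mathcal O_K}\mathcal O_E$ we have
$$(z\otimes\tau)(rx)=r\,(1\otimes\tau)(x).\tag{4}$$
Thus $r$ carries the invariants of $1\otimes\tau$ onto those of $z\otimes\tau$. The ring $\mathcal O_N\otimes\mathcal O_E$ is normal, being étale over $\mathcal O_N$, so these invariants are $\mathcal O_N$ and $\mathcal O_{N'}$. Both trace forms are restrictions of that of $N\otimes_KE$ over $E$, and $\bar rr=\mu$. This proves (b).

Extend each embedding $\sigma:K\hookrightarrow\mathbf C$ to $E$. The extension identifies $N'_\sigma$ with $N_\sigma$ as $G$-algebras, and hence isometrically. On the part belonging to an irreducible character $\phi$, the map $r$ is then the scalar $1$ or $\sigma(\sqrt u)$, according as $z$ acts as $1$ or $-1$. So $r$ multiplies the metric on the determinant by $1$ or by
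$$\prod_\sigma|\sigma(u)|^{\phi(1)^2/2}=1 .$$
This proves (c).

Finally $\chi\circ\rho'=(\chi\circ\rho)\otimes\eta$, and $K$ has no real places. So (d) follows from (1). $\Box$

## 4. Local similitudes

In this section we construct local extensions with group $D\cong H_{4p}$ which have two properties: their quaternionic characters have odd conductor, and their rings of integers are preserved by similitudes.

### 4.A. Odd primes

**Proposition 4.1** *Let $p$ be odd, and let $F$ be a finite unramified extension of $\mathbf Q_p$ containing $i$. There is a Galois extension $L/F$ with group $D$ such that $a(\chi)=3$ for every quaternionic character $\chi$. For each $u\in\mathcal O_F^\times$, some $u$-similitude of $L$ maps $\mathcal O_L$ onto itself.*

We first recall a form of the Diederichsen–Reiner classification of lattices. Put $R=\mathcal O_F$, and let $C$ be the subgroup of $D$ of order $p$. Each of $R$, $R[\zeta_p]$ and $R[C]$ becomes an $R[D]$-lattice if $b$ acts through inversion on $C$.

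**Lemma 4.2** *Every $R[D]$-lattice is a direct sum of twists of these three lattices by characters of $D/C$.*

PROOF. An $R[C]$-lattice is an extension of a free module over the discrete valuation ring $R[\zeta_p]$ by a trivial module $R^m$. We have $\mathrm{Ext}^1_{R[C]}(R[\zeta_p],R)=R/pR$, so the extension class is a matrix over the residue field. Automorphisms of the two ends put this matrix in diagonal form with entries $0$ and $1$. Hence the indecomposable $R[C]$-lattices are $R$, $R[\zeta_p]$ and $R[C]$.

If $Y$ is one of these, then $\mathrm{Ind}_C^DY\cong Y\otimes_R R[D/C]$ is the sum of the four twists of $Y$, each of which is indecomposable. Since $[D:C]=4$ is a unit in $R$, every $R[D]$-lattice is a summand of the lattice induced from its restriction to $C$. The Krull–Schmidt theorem completes the proof. $\Box$

PROOF OF PROPOSITION 4.1. Put $F'=F(\sqrt p)$. The group $F'^\times/F^\times(1+p\mathcal O_{F'})$ is the product of $\mathbf Z/2$ and the additive group of the residue field. Choose a character $\theta$ of this group of order $p$. Then $a(\theta)=2$, and the conjugate of $\theta$ over $F$ is $\theta^{-1}$.

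The extension $F(p^{1/4})/F$ is cyclic of degree four. Let $\nu$ be the tame quadratic character of $F(p^{1/4})/F'$, and let $L/F'$ be the extension cut out by $\theta\nu$. Then $L/F$ is Galois. Its group is $C\rtimes\mathbf Z/4$, with a generator of $\mathbf Z/4$ inverting $C$, and this group is $D$. The quaternionic characters are the $\mathrm{Ind}(\theta^j\nu)$ with $p\nmid j$. Their conductor exponent is $1+2=3$.

We have $\mathcal O_L=e_+\mathcal O_L\oplus e_-\mathcal O_L$. The normal basis theorem gives
$$e_-L\cong\omega\oplus\omega^{-1}\oplus V\oplus V,$$
where $V$ is the simple module, of dimension $p-1$ over $F$, of $B=M_2(F(\zeta_p+\zeta_p^{-1}))$. By Lemma 4.2, each indecomposable summand of $e_-\mathcal O_L$ spans a linear character, or $V$, or the sum of a linear character and $V$. We may therefore group the summands so that
$$e_-\mathcal O_L=M_1\oplus M_2,\qquad FM_1\cong\omega\oplus V,\qquad FM_2\cong\omega^{-1}\oplus V .$$
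Let $s$ act as $u$ on $M_1$ and as $1$ on $M_2\oplus e_+\mathcal O_L$. This is an $R[D]$-automorphism of $\mathcal O_L$. Its components at $\omega$ and $\omega^{-1}$ are $u$ and $1$, and its component in $B$ is conjugate to $\mathrm{diag}(u,1)$. Thus $s$ is a $u$-similitude. $\Box$

### 4.B. The prime 2

**Proposition 4.3** *Let $p=2$. Let $F$ be a finite extension of $\mathbf Q_2$ containing $i$, with residue field $\mathbf F_4$ and ramification index $e>16$. There is a Galois extension $L/F$ with group $D=H_8$ whose quaternionic character has $a(\chi)=5$. For each $u\in1+4\mathcal O_F$, some $u$-similitude of $L$ maps $\mathcal O_L$ onto itself.*

PROOF. The curve $y^2+y=x^3$ over $\mathbf F_4$ has the automorphisms
$$(x,y)\mapsto(x+\beta,\ y+\beta^2x+\gamma),\qquad \beta,\gamma\in\mathbf F_4,\quad \gamma^2+\gamma=\beta^3 .$$
They form a group $H_8$ fixing the point at infinity. Such an automorphism changes the uniformiser $x/y$ at that point by
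$$\frac{\beta y+\beta^2x^2+\gamma x}{y\,(y+\beta^2x+\gamma)} .$$
This has valuation $2$ when $\beta\neq0$, and valuation $4$ for the central involution. We obtain an extension of $\mathbf F_4((t))$ with lower ramification groups
$$D_0=D_1=H_8,\qquad D_2=D_3=\langle z\rangle,\qquad D_4=1.\tag{5}$$
Its upper breaks are $1$ and $3/2$.

Now $\mathcal O_F/\mathfrak m_F^2\cong\mathbf F_4[t]/(t^2)$. By Deligne's theorem [D2], the absolute Galois groups of $F$ and $\mathbf F_4((t))$ have isomorphic quotients by their upper ramification groups of index $2$, compatibly with the filtrations. Hence there is an extension $L/F$ with ramification groups (5).

From (5) we find $a(\chi)=2+2+\frac12+\frac12=5$. The discriminant of $L/F$ has valuation $16$, and $\mathrm{Tr}_{L/F}\,\mathcal O_L=\mathfrak m_F^2$.

Choose $\alpha\in\mathcal O_L$ with $v_F(\mathrm{Tr}\,\alpha)=2$, and put $\Delta=\det(gh^{-1}\alpha)_{g,h\in D}$. The regular representation of a $2$-group is unipotent in characteristic $2$, so
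$$\Delta\equiv(\mathrm{Tr}\,\alpha)^8\pmod{2\mathcal O_L}.$$
Since $e>16$, we get $v_F(\Delta)=16$. Thus $\alpha$ generates a normal basis, and $\mathcal O_F[D]\alpha$ has discriminant of valuation $32$. It follows that $\mathcal O_L/\mathcal O_F[D]\alpha$ has length $(32-16)/2=8$. In particular
$$2\mathcal O_L\subset\mathcal O_F[D]\alpha.\tag{6}$$

Write $u=1+4c$. Since $zb=b^{-1}$, the element $w_0$ of Lemma 2.2 is
$$w_0=w_1+2ic\,b^{-1},\qquad w_1=1+c(1-z)-ic(b+b^{-1}).$$
Here $w_1$ is central in $\mathcal O_F[D]$. Let $x\in F[D]$ satisfy $x\alpha\in\mathcal O_L$. Then $2x\in\mathcal O_F[D]$ by (6), and so
$$xw_0\alpha=w_1(x\alpha)+ic\,(2x)b^{-1}\alpha\ \in\ \mathcal O_L .$$
The similitude $x\alpha\mapsto xw_0\alpha$ therefore maps $\mathcal O_L$ into itself. Its determinant is a unit, so it maps $\mathcal O_L$ onto itself. $\Box$

## 5. Rings of integers

The aim of this section is the following result.

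**Theorem 5.1** *Let $G=H_{4n}$ with $n\geq2$, and let $p\mid n$. There are a number field $K$, a prime $\mathfrak p$ of $K$ above $p$, and Galois extensions $N/K$ and $N'/K$ with group $G$, tame outside $\mathfrak p$, such that:*

*(a) there is a metric $\mathcal O_K[G]$-isomorphism $f:\mathcal O_N\to\mathcal O_{N'}$ with*
$$\mathrm{Tr}_{N'/K}(f(x)f(y))=\mathrm{Tr}_{N/K}(xy)\qquad\text{for all }x,y\in\mathcal O_N;$$

*(b) the two extensions have the same inertia and higher ramification groups;*

*(c) $W(N'/K,\chi)=-W(N/K,\chi)$ for every faithful irreducible character $\chi$.*

Before giving the proof we construct the fields.

### 5.A. Construction of the fields

Write $2n=2^mn'$ with $n'$ odd, and choose $t\geq\max(m,6)$.

**Lemma 5.2** *There are a number field $K$ containing $\zeta_{2^t}$, a prime $\mathfrak p\mid p$ of $K$, and a unit $u\in1+4\mathcal O_K$, such that $K_{\mathfrak p}$ satisfies the hypotheses of Proposition 4.1 or 4.3, and $u$ is not a square in $K_{\mathfrak p}$.*

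PROOF. Put $K_0=\mathbf Q(\zeta_{2^t})$ if $p$ is odd, and $K_0=\mathbf Q(\zeta_{2^t},\zeta_3)$ if $p=2$. Let $F$ be a completion of $K_0$ above $p$. It satisfies the required hypotheses.

Choose a unit $u_0\in1+4\mathcal O_F$ such that $F(\sqrt{u_0})$ is the unramified quadratic extension of $F$. Put $h_0=(u_0-1)^2/(16u_0)$, which lies in $\mathcal O_F$. The polynomial
$$X^2-(16h+2)X+1\tag{7}$$
has the roots $u_0^{\pm1}$ when $h=h_0$. They are distinct, because $\pm1$ are squares in $F$. So if $h\in\mathcal O_{K_0}$ is close enough to $h_0$, then (7) has a root $u\in F$ which is not a square.

Take $K=K_0(u)\subset F$, and let $\mathfrak p$ be the prime defined by this inclusion. Then $K_{\mathfrak p}=F$, and $u$ is a unit by (7). The number $(u-1)/4$ is a root of $X^2-4hX-h$, and so is integral. $\Box$

The next lemma is a case of the Grunwald problem. The first half of the argument is Saltman's [Sa].

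**Lemma 5.3** *Let $S$ be a finite set of primes of $K$. For $v\in S$, let $\rho_v:\Omega_{K_v}\to G$ be a continuous homomorphism. There is a continuous surjection $\rho:\Omega_K\to G$ whose restriction at each $v\in S$ is conjugate to $\rho_v$.*

PROOF. For each conjugacy class of $G$, add a new prime to $S$, with $\rho_v$ unramified and sending Frobenius into that class. Any $\rho$ with the required restrictions then has image meeting every conjugacy class, and so is surjective.

We have $G=C'\rtimes Q$, where $C'$ is cyclic of order $n'$ and $Q=\langle a^{n'},b\rangle$. The group $Q$ has a faithful two-dimensional representation $V$ over $K$. By Lüroth's theorem $\mathbf P(V)/Q$ is rational. Over a dense open subset of this curve, $(V\smallsetminus0)/Q$ is a torsor under $\mathbf G_m/\{\pm1\}\cong\mathbf G_m$. Hence $V/Q$ is rational.

Choose a dense open $U\subset V/Q$ which is isomorphic to an open subset of $\mathbf A^2$ and over which $V$ is a $Q$-torsor. By Hilbert's Theorem 90, the twist of $V$ by any $Q$-torsor over $K_v$ is again a vector space, so its $K_v$-points are Zariski dense. Every $Q$-torsor over $K_v$ is therefore the fibre over a point of $U(K_v)$. The class of the fibre is locally constant in the $v$-adic topology. Weak approximation on $U$ now gives $\bar\rho:\Omega_K\to Q$ whose restrictions are conjugate to the projections of the $\rho_v$. After conjugating the $\rho_v$ we may assume that they are equal.

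The lifts of $\bar\rho$ to $G$, up to conjugation by $C'$, are classified by $H^1(K,C')$, and likewise locally. Here $\Omega_K$ acts on $C'$ through an extension $K'/K$ of degree at most two. Since $n'$ is odd, $C'$ is a direct summand of $\mathrm{Ind}_{K'}^K(\mathbf Z/n')$. The Grunwald–Wang theorem for $K'$ shows that
$$H^1(K,C')\to\prod_{v\in S}H^1(K_v,C')$$
is surjective, which gives the required lift. $\Box$

### 5.B. The global isometry

PROOF OF THEOREM 5.1. Take $K$, $\mathfrak p$ and $u$ from Lemma 5.2, and take $L/K_{\mathfrak p}$ from Proposition 4.1 or 4.3. By Lemma 5.3 there is a Galois extension $N/K$ with group $G$ such that:

- at a prime above $\mathfrak p$, the completion is $L$ and the decomposition group is $D$;
- every other prime of $K$ dividing $2n$ splits completely.

Then $N/K$ is tame outside $\mathfrak p$. Let $N'$ be its twist by $u$. Part (b) is Proposition 3.1(a).

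Let $\chi$ be faithful and irreducible. It is quaternionic, and so is its restriction to $D$. Hence $a_{\mathfrak p}(\chi)$ is $3$ or $5$. At any other prime $v$, the exponent $a_v(\chi)$ is the codimension of the inertia invariants. This is $0$ or $2$, because a non-trivial element of finite order in $SL_2(\mathbf C)$ fixes no non-zero vector. Since $\mathfrak p$ is inert in $K(\sqrt u)$, we get $\eta(\mathfrak f(\chi))=-1$. Part (c) now follows from Proposition 3.1(d).

To prove (a), we first show that for every finite prime $v$ of $K$ some $u$-similitude of $N\otimes_KK_v$ preserves the lattice $\mathcal O_{N,v}=\mathcal O_N\otimes_{\mathcal O_K}\mathcal O_{K_v}$.

If $v\ne\mathfrak p$, this lattice is free over $\mathcal O_{K_v}[G]$ by Noether's theorem. We use the element $w_0\in\mathcal O_K[G]$ with respect to a generator. The resulting similitude is integral and has unit determinant.

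If $v=\mathfrak p$, the lattice is induced from the $D$-lattice $\mathcal O_L$. We induce the similitude of Section 4, and the result is a $u$-similitude for $G$ by Lemma 2.2(b).

Now fix a generator $\alpha$ of $N$ over $K[G]$. Let $H$ be the algebraic group $SL_1(B)$ over $K$, and put
$$U_v=\{h\in H(K_v):\ x\alpha\mapsto xw_0h\alpha\ \text{ maps }\mathcal O_{N,v}\text{ onto itself}\}.$$
Each $U_v$ is open. It is non-empty by the preceding paragraphs and Lemma 2.2(a). For almost all $v$ the element $\alpha$ generates $\mathcal O_{N,v}$, and then $U_v$ contains $H(K_v)\cap\mathcal O_{K_v}[G]^\times$. The $U_v$ therefore define a non-empty open set of finite adelic points of $H$.

The group $H$ is a product of restrictions of scalars of $SL_2$, so it satisfies strong approximation. Some $h\in H(K)$ thus lies in every $U_v$. With $w=w_0h$ we obtain a $u$-similitude $s$ of $N$ such that $s(\mathcal O_N)=\mathcal O_N$.

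Put $f=r\circ s^{-1}$. Proposition 3.1(b) and Lemma 2.4 give
$$\mathrm{Tr}_{N'/K}(f(x)f(y))=\mathrm{Tr}_{N/K}(s^{-1}x\cdot\mu s^{-1}y)=\mathrm{Tr}_{N/K}(xy).$$

It remains to show that $s$ is metric, since $r$ is metric by Proposition 3.1(c). On the $\phi$-isotypic part of $\mathbf C\otimes_{\mathbf Q}N$, the determinant of $s$ is $\prod_\sigma\det\phi(\sigma w)^{\phi(1)}$. By Definition 2.1 this equals:

- $1$, if $z$ acts trivially;
- $N_{K/\mathbf Q}(u)^2$, if $\phi$ is quaternionic;
- $N_{K/\mathbf Q(i)}(u)$ or its complex conjugate, if $\phi$ is linear and $\phi(z)=-1$.

Each of these is a unit of $\mathbf Z[i]$, and so has absolute value $1$. $\Box$

## 6. Differentials

Let $\mathcal X$ be a regular arithmetic variety with an action of $G$ and a $G$-invariant Kähler metric. As in [CPT, Section 8], resolve $\Omega^1_{\mathcal X/\mathbf Z}$ by a two-term complex $\mathcal F^\bullet$ of locally free $G$-sheaves, and form its Dold–Puppe exterior powers. We write $\mathrm R\Gamma(\mathcal X,\lambda^j\Omega^1_{\mathcal X/\mathbf Z})$ for the cohomology of the $j$-th power. Its equivariant determinants carry Quillen metrics. None of this requires the action to be tame.

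We write $\varepsilon(\mathcal X,\chi)$ for the global ε-constant of the $\chi$-part of the cohomology of $\mathcal X$. It is denoted $\varepsilon(\mathcal Y,\chi)$ in [CPT], where $\mathcal Y=\mathcal X/G$.

**Theorem 6.1** *Let $N$ and $N'$ be the fields constructed in Section 5, and let $d\geq0$ be even. Give $\mathcal X=\mathbf P^d_{\mathcal O_N}$ and $\mathcal X'=\mathbf P^d_{\mathcal O_{N'}}$ their Fubini–Study metrics. For $0\le j\le d$ there is a metric isomorphism*
$$\mathrm R\Gamma(\mathcal X,\lambda^j\Omega^1_{\mathcal X/\mathbf Z})\cong \mathrm R\Gamma(\mathcal X',\lambda^j\Omega^1_{\mathcal X'/\mathbf Z}).$$
*For every faithful irreducible character $\chi$ we have $\varepsilon(\mathcal X',\chi)=-\varepsilon(\mathcal X,\chi)$.*

PROOF. The scheme $\mathcal X\otimes_{\mathcal O_K}\mathcal O_E$ is an étale double cover of $\mathcal X$, with involution $\tau$. It is also an étale double cover of $\mathcal X'$, with involution $z\tau$. Pull $\mathcal F^\bullet$ back along the first cover and descend it along the second. The result is a resolution of $\Omega^1_{\mathcal X'/\mathbf Z}$, and the construction commutes with exterior powers.

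Let $C^\bullet$ and $C'^\bullet$ be the Čech complexes of the $j$-th exterior powers for the standard affine coverings. Then
$$C'^\bullet=(C^\bullet\otimes_{\mathcal O_K}\mathcal O_E)^{z\otimes\tau}.$$
By the identity (4), multiplication by $r$ is an isomorphism $C^\bullet\to C'^\bullet$.

An extension to $E$ of an embedding $\sigma:K\hookrightarrow\mathbf C$ identifies the complex manifolds $\mathcal X_\sigma$ and $\mathcal X'_\sigma$, equivariantly and isometrically. It therefore identifies their Quillen metrics. Under this identification $r$ acts on each isotypic part by $1$ or by $\sigma(\sqrt u)$. The cohomology of $\Omega^j$ on $\mathcal X_\sigma$ is the regular representation in degree $j$, for every $\sigma$. So the total scaling factor on each determinant is a power of $\prod_\sigma|\sigma(u)|=1$.

The $\chi$-part of the cohomology of $\mathcal X_{\mathbf Q}$ is a sum of $d+1$ Tate twists of the Artin motive of $\chi$. Hence $\varepsilon(\mathcal X,\chi)$ is $W(N/K,\chi)^{d+1}$ times a non-zero factor which depends only on $d$, $K$ and $\mathfrak f(\chi)$. That factor is the same for $\mathcal X'$. As $d+1$ is odd, Theorem 5.1(c) gives the result. $\Box$

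## 7. The obstruction at odd primes

In this final section $p$ is odd, and $\Gamma$ is an arbitrary finite group.

**Theorem 7.1** *Let $L/F$ be a Galois extension of $p$-adic fields, with group $\Gamma$ and inertia group $I$.*

*(a) Suppose that $I$ has no subquotient isomorphic to $H_{4p}$. Let $L'/F$ be another extension with group $\Gamma$ and with the same lower ramification groups $\Gamma_j$, $j\geq0$. Then $W(L'/F,\chi)=W(L/F,\chi)$ for every symplectic character $\chi$ of $\Gamma$.*

*(b) Suppose that $I$ has such a subquotient. Then there are fields $F\subset F_1\subset L_1\subset L$, with $L_1/F_1$ Galois, for which the conclusion of (a) fails.*

PROOF. (a) We use the symplectic induction theorem (see [M]). It states that every symplectic character is an integral combination of characters $\mathrm{Ind}_H^\Gamma\varphi$, where either $\varphi=\theta+\bar\theta$ with $\theta$ linear, or $\varphi$ is a faithful irreducible character of a generalised quaternion quotient of $H$. The residue degree of $L^H/F$ and the ramification filtration of $H$ are determined by the filtration of $\Gamma$. In view of (2), we may replace $\Gamma$ by $H$ and treat only the numbers $\theta(-1)$ and $W(\varphi)$.

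Let $q$ be the order of the residue field of $F$. The $2$-primary part of $\mathcal O_F^\times$ is cyclic, and $-1$ is its element of order two. So $\theta(-1)=-1$ exactly when $|\theta(I)|$ and $q-1$ have the same $2$-adic valuation. This condition is the same for $L$ and $L'$.

Next let $\varphi=\mathrm{Ind}_{F'}^F\theta$ have generalised quaternion image, where $F'/F$ is quadratic. Suppose first that $F'/F$ is ramified and $\theta$ is wildly ramified. The image of $I$ then contains an element of order $p$, and also an element of order $4$ which inverts it. These generate a group $H_{4p}$, contrary to the hypothesis. If $\theta$ is tame, then $\varphi$ is tame and irreducible, and so it is also induced from the unramified quadratic extension. We may therefore assume that $F'/F$ is unramified.

Let $\nu$ be the unramified quadratic character of $F'^\times$. Since $\det\varphi=1$, the character $\theta\nu$ is trivial on $F^\times$. Choose a root of unity $\delta\in F'$ of order prime to $p$ with $\delta^{q-1}=-1$, and take $\psi$ of level zero. By (1) and (3),
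$$W(\varphi)=W(\theta)=(-1)^{a(\theta)}\theta(\delta)=(-1)^{a(\varphi)/2}\,\theta(\delta).$$

On roots of unity of order prime to $p$, the character $\theta$ factors through the cyclic group $\mathbf F_{q^2}^\times/\mathbf F_q^\times$. In that group $\delta$ has order two. So $\theta(\delta)=-1$ exactly when $|\theta(I)|$ and $q+1$ have the same $2$-adic valuation. Both this condition and $a(\varphi)$ depend only on the filtered group and on $q$.

(b) The subquotient gives a totally ramified extension $L_1/F_1$ with group $H_{4p}$. Each of its quaternionic characters is $\chi=\mathrm{Ind}\,\theta$, where $\theta$ is a wildly ramified character of a ramified quadratic extension $F'$ of $F_1$. The conjugate of $\theta$ over $F_1$ is $\theta^{-1}$.

Let $U^j$ denote the unit filtration of $F'$. Conjugation acts on $U^j/U^{j+1}$ as $(-1)^j$. The largest $j$ for which $\theta$ is non-trivial on $U^j$ is therefore odd, and so $a(\chi)=1+(j+1)$ is odd.

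Now multiply the homomorphism $\Omega_{F_1}\to H_{4p}$ by the unramified quadratic character with values in the centre. This does not change its restriction to inertia. The new extension thus has the same group and the same ramification groups. By (1), its root number at $\chi$ is $-W(\chi)$. $\Box$
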